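\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\de}{\mathbf{D}}
\newcommand{\be}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

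\title[Recurrence of tori orbits]{A gap in the recurrence of tori orbits on $S$-adic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $\SSS$-arithmetic quotient of a reductive group of rank $r$ over a number field $K$, and a product $T$ of maximal split tori at $s$ valuations, of total rank $d$. Tomanov classified the closed and the divergent $T$-orbits. We show that for $s\geq3$ a much weaker hypothesis already forces an orbit to be standard. The time which an orbit spends in a large compact set, within radius $R$, is always $\gg R^{d-r}$. It has exactly this order if the orbit comes from a maximal $K$-split torus. For every other orbit it has larger order, and it is $\gg R^{d-r+\eta}$ for arbitrarily large $R$. The exponent $\eta>0$ tends to the best possible value $1$ as $s\to\infty$. For $s=2$ there is no such gap. The proof combines the Subspace Theorem with the geometry of packings by polyhedra.
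\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $\G$ a connected reductive $K$-group of $K$-rank $r>0$, and $\SSS$ a finite set of normalized valuations of $K$ which includes every archimedean one. Write $G_v=\G(K_v)$ and $G=\prod_{v\in\SSS}G_v$. Let $\Gamma\subset\G(K)$ be an $\SSS$-arithmetic subgroup and $\pi:G\to G/\Gamma$ the projection. Choose a maximal $K$-split torus $\de$ and, for each $v$, a $K_v$-torus $\T_v\supset\de$ containing a maximal $K_v$-split torus. For a non-empty $\RR\subset\SSS$ put
$$
T=\prod_{v\in\RR}\T_v(K_v),\qquad s=\#\RR,\qquad d=\sum_{v\in\RR}\rank_{K_v}\G,
$$
and $D_\RR=\prod_{v\in\RR}\de(K_v)$. The logarithms of the absolute values of characters define a proper homomorphism $\Log:T\to\R^d$ with cocompact image. For $x\in G/\Gamma$ and a compact $C\subset G/\Gamma$, let $V(x,C,R)$ be the Haar measure of
$$
\{a\in T:\ |\Log a|\leq R,\ ax\in C\}.
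$$
The orbit $Tx$ is {\it divergent} exactly when $V(x,C,R)$ is bounded for every $C$. We call $x=\pi(g)$ {\it split} if one and the same maximal $K$-split torus of $\G$ lies in $g_v^{-1}\T_vg_v$ for all $v\in\RR$. When $d=sr$ this means that $g\in\mathcal{N}_G(D_\RR)\G(K)$.

Our main result is:

\begin{thm}\label{main}
There exist a compact $C_0\subset G/\Gamma$ and $\eta\in(0,1)$ such that the following hold for all compact $C\supset C_0$ and all $x\in G/\Gamma$.
\begin{enumerate}
\item[(a)] $V(x,C,R)\gg R^{d-r}$ for large $R$. If $x$ is split then $V(x,C,R)=O(R^{d-r})$.
\item[(b)] If $s\geq3$ and $x$ is not split then
$$
\lim_{R\to\infty}\frac{V(x,C,R)}{R^{d-r}}=\infty
\quad\text{and}\quad
\limsup_{R\to\infty}\frac{V(x,C,R)}{R^{d-r+\eta}}>0 .
$$
\item[(c)] In {\rm(b)} one can take $\eta\geq1-\kappa/\log s$, where $\kappa$ depends only on the $K$-group $\G$.
\end{enumerate}
\end{thm}

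Both assertions of (b) fail for $s=2$. No exponent $\eta>1$ is possible, and the first limit in (b) can be approached arbitrarily slowly (see \S7).

Theorem \ref{main} is a quantitative strengthening of the rigidity in the following theorem of G.~Tomanov. An orbit $Tx$ is {\it locally divergent} if $\T_v(K_v)x$ is divergent for each $v\in\RR$.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{To1}}]\label{tom}
Let $g\in G$.
\begin{itemize}
\item $T\pi(g)$ is divergent if and only if $d=r$ and $\pi(g)$ is split.
\item It is closed and locally divergent if and only if $d=sr$, the point $\pi(g)$ is split, and either $s=1$ or $\RR=\SSS$.
\item For $\RR=\SSS$, it is closed if and only if $g^{-1}Tg$ is the product of a compact group and of $\prod_{v\in\SSS}\LL(K_v)$ for a $K$-torus $\LL$.
\end{itemize}
\end{thm}

Thus, for $d>r$, Theorem \ref{tom} says that $V$ is unbounded. Theorem \ref{main} gives its least possible order of growth. For $s\geq3$ it also identifies the orbits which attain this order, and separates them from all others by a power of $R$. Combining the two theorems we get at once:

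\begin{cor}
Let $\RR=\SSS$, $s\geq3$, $d=sr$ and $C\supset C_0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Tx$ is closed and locally divergent;
\item[(ii)] $V(x,C,R)=O(R^{d-r})$ along some sequence $R\to\infty$;
\item[(iii)] $V(x,C,R)=o(R^{d-r+\eta})$.
\end{enumerate}
\end{cor}

To include the remaining closed orbits, such as the compact ones, returns should be counted without repetition. Let $V^*(x,C,R)$ be the measure of $\{ax:|\Log a|\leq R\}\cap C$ for the invariant measure on $Tx$. It is bounded if $Tx$ is closed. For $\mathbf{SL}_n$ we obtain a strong converse.

\begin{cor}\label{sln}
Let $\G=\mathbf{SL}_n$, $\RR=\SSS$ and $s\geq3$. There is $\eta>0$, depending only on $K$ and $\SSS$, with the following property. If $V^*(\pi(g),C,R)=o(R^{s-1+\eta})$ for every compact $C$, then $g^{-1}Tg=\prod_{v\in\SSS}\LL(K_v)$ for a $K$-torus $\LL$, and $T\pi(g)$ is closed.
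\end{cor}

Theorem \ref{tom} extends work of Margulis and of Tomanov and Weiss \cite{TW}. For real groups and arbitrary split tori, Weiss \cite{We} excluded divergent orbits in dimension above $r$, and Solan and Tamam \cite{ST} showed that in dimension $r$ they diverge for algebraic reasons. A version over function fields is in \cite{DPS}. All these results concern orbits which eventually leave every compact set. For orbits which only diverge on average, Kim \cite{Ki} bounds their Hausdorff dimension in the space of lattices. A difference between two and three valuations was found earlier by Tomanov \cite{To2}, for closures of locally divergent orbits.

For small $s$ our $\eta$ comes from a compactness argument and is not explicit. We have not been able to settle the following.

\medskip
{\bf Question.} Does Theorem \ref{main}(b) hold with every $\eta<1$ as soon as $s\geq3$?
\medskip

In \S2 we fix the notation and prove the easy part (a). In \S3 we derive an inequality from the Subspace Theorem. In \S4 we study packings by polyhedra which satisfy this inequality. In \S5 we apply the results to the sets of times at which an orbit of a group of rank one is near a given cusp. Theorem \ref{main} and Corollary \ref{sln} are proved in \S6, and \S7 contains the examples.

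\section{Preliminaries: notation and reduction theory}

\subsection{Tori}
We use the structure theory of \cite[\S\S20--21]{Bo}. Replacing $\T_v$ by its split part changes only the compact sets and the constants in Theorem \ref{main}. So we assume that $\T_v$ is split. Let $W_v$ be its Weyl group and $W=\prod_{v\in\RR}W_v$, with fixed representatives $\dot w$. Let $\M$ be the centralizer of $\de$, and let $\be=\M\U$ and $\be^-=\M\U^-$ be opposite minimal parabolic $K$-subgroups. By the conjugacy of maximal split tori in $\G$ and in $\M$, the point $\pi(g)$ is split if and only if
\begin{equation}\label{split}
g_v\gamma\in\dot w_v\M(K_v)\quad(v\in\RR)
\end{equation}
for some $\gamma\in\G(K)$ and $w\in W$.

Put $\fa=X_*(\de)\otimes\R$, $F_v=X_*(\T_v)\otimes\R\supset\fa$ and $F=\bigoplus_{v\in\RR}F_v$. Fix an imbedding $\G\subset\mathbf{SL}_N$, and let $|t|^2$, for $t\in F_v$, be the sum of the squares of the weights of $t$ on $K_v^N$. We identify linear forms with vectors. The $K$-characters of $\M$ factor through the orthogonal projection $p_v:F_v\to\fa$. Indeed, they span a space of dimension $r$, and for $\xi\in\fa$ the form $\langle\xi,\cdot\rangle$ is a combination of the determinants of $\M$ on the weight spaces of $\de$. The closed dominant cone is denoted by $\fa^+$.

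We normalize $\Log:T\to F$ by $\chi(\Log a)=-\log|\chi(a)|_v$ for the characters $\chi$ of $\T_v$. For $t\in F$ choose $a_t\in T$, componentwise, with $\Log a_t=t+O(1)$. We take its $v$-component in $\de(K_v)$ if $t_v\in\fa$, and equal to $1$ if $t_v=0$. Open balls in $F$ are denoted by $B(t,\rho)$.

The open sets $\dot w\U^-(K_v)\be(K_v)$ cover $G_v$, and $G_v/\be(K_v)$ is compact. So there is a compact $\omega_v\subset\U^-(K_v)$ with
\begin{equation}\label{bruhat}
G_v=\bigcup_{w\in W_v}\dot w\,\omega_v\,\be(K_v).
\end{equation}
This is the bounded Bruhat decomposition of \cite[\S2]{ST}.

\subsection{Adeles}
Let $X=\G(\A)/\G(K)$. A subset of $G$ has relatively compact image in $G/\Gamma$ if and only if it does in $X$. It is therefore enough to prove Theorem \ref{main} for $X$. From now on $g\in\G(\A)$ and $C\subset X$. We write $V(g,C,R)$, and call $g$ split if (\ref{split}) holds.

Put $\hgt(g)=\sum_v\log^+\|g_v\|_v$, where $\|\cdot\|_v$ is the maximum of the absolute values of the coordinates. Fix a compact group $\mathcal K=\prod_v\mathcal K_v$ with $\G(\A)=\mathcal K\be(\A)$, and let $\mathcal K^\RR=\prod_{v\notin\RR}\mathcal K_v$. Define $H:\G(\A)\to\fa$ by
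$$
\chi(H(kb))=-\sum_v\log|\chi(b_v)|_v
$$
for $k\in\mathcal K$, $b\in\be(\A)$ and all $K$-characters $\chi$ of $\be$. Then $H(gb)=H(g)+H(b)$, the function $H$ vanishes on $\be(K)$, and $H(a_t)=\sum_vp_v(t_v)+O(1)$. We use the following facts of reduction theory (see \cite{Go} and \cite[I.2]{MW}).
\begin{enumerate}
\item[(R1)] For every $g$ there is $\gamma\in\G(K)$ with $H(g\gamma)\in\fa^++O(1)$.
\item[(R2)] The space $\{m\in\M(\A):H(m)=0\}/\M(K)$ is compact, and so is $\N(\A)/\N(K)$ for every unipotent $K$-group $\N$.
\item[(R3)] $|H(hg)-H(g)|\ll1+\hgt(h)$, and $\langle\xi,H(\gamma)\rangle\leq O(|\xi|)$ for $\xi\in\fa^+$ and $\gamma\in\G(K)$.
\end{enumerate}
By (R2), a set on which $H$ is bounded has bounded image in $X$. Also, every coset $m\M(K)$ with $m\in\M(\A)$ contains an element of height $O(1+|H(m)|)$. Conversely, if a subset of $\M(\A)$ has bounded image in $X$ then $H$ is bounded on it. To see this, apply (R3) to its right translates by representatives of the Weyl group of $\de$.

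\subsection{Returning to a compact set}
The next lemma takes the place of Margulis' expansion argument \cite[Appendix]{TW}. For $\xi\in\fa^+$ let $\rho(\xi)$ be the least value of a simple $K$-root on $\xi$, or $0$ if there are no $K$-roots.

\begin{lem}\label{descent}
For every $g\in\G(\A)$ there are $\gamma\in\G(K)$, $w\in W$ and $\xi\in\fa^+$, with $|\xi|\ll1+\hgt(g)$, such that $z=s^{-1}(w_v\xi)_{v\in\RR}$ satisfies
$$
a_{-z}g\gamma=\dot w\,knb .
$$
Here $k\in\mathcal K^\RR$, the element $b$ lies in a fixed compact subset of $\be(\A)$, and $n\in\prod_{v\in\RR}\U^-(K_v)$ has $\|n_v-1\|_v\ll e^{-\rho(\xi)/s}$.
\end{lem}

{\bf Proof.} Choose $\gamma$ and $\xi$ with $H(g\gamma)=\xi+O(1)$. The bound on $|\xi|$ follows from (R3). By (\ref{bruhat}), $g\gamma=\dot wkn'b'$ with $n'$ bounded and $H(b')=\xi+O(1)$. Put $a=\dot w^{-1}a_{-z}\dot w$, $n=an'a^{-1}$ and $b=ab'$. Then $n$ is as required and $H(b)=O(1)$. By (R2) we can make $b$ bounded by multiplying $\gamma$ by an element of $\be(K)$. \qed

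\medskip
{\bf Proof of Theorem \ref{main}(a).} Apply the lemma to $a_tg$ for $|t|\leq cR$, with $c$ small and $R$ large. The point $p=t-z$ has $|p|\leq R/2$, and $a_pg$ lies in a fixed compact subset of $X$. Moreover $t-p$ lies in one of finitely many subspaces of dimension $r$. So the unit neighborhood of the set of these points $p$ has volume $\gg R^{d-r}$. Enlarging the compact set, we get the lower bound.

If (\ref{split}) holds, then $a_tg$ can lie over $C$ only when $\sum_vp_v(w_v^{-1}t_v)$ is bounded, by the last remark of 2.2. This gives the upper bound. \qed

\section{A Diophantine inequality}

We use the Subspace Theorem of Schmidt and Schlickewei in the following form \cite[\S7.2]{BG}.

\begin{thm}\label{subspace}
Let $S$ be a finite set of valuations of $K$ including the archimedean ones, and let $\eps>0$. For $v\in S$ let $L_{v,1},\dots,L_{v,e}$ be independent linear forms on $K^e$. Then the non-zero $S$-integral vectors $y$ with
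$$
\prod_{v\in S}\prod_i|L_{v,i}(y)|_v<\Big(\prod_v\|y\|_v\Big)^{-\eps}
$$
lie in finitely many proper subspaces of $K^e$.
\end{thm}

For $b\in\R^3$ with $b_1+b_2+b_3<0$ put
$$
\nabla(b)=\{\tau\in\R^3:\ \tau_1+\tau_2+\tau_3=0,\ \tau_i\geq b_i\}.
$$
We call $\nabla(b)$ a {\it negative} triangle and $-\nabla(b)$ a {\it positive} triangle, both of {\it size} $-\sum b_i$. The {\it hull} of finitely many negative triangles is the least negative triangle containing them.

\begin{prop}\label{dio}
Let $v_1,v_2,v_3$ be distinct valuations of $K$, and let $\nabla(b^1),\dots,\nabla(b^J)$ have a hull of size $L$. Suppose that for a sequence of numbers $R\to\infty$ there are pairwise distinct $x_1,\dots,x_J\in K^m$, depending on $R$, such that for all $j\neq k$
\begin{gather*}
\log\|x_j-x_k\|_{v_i}\leq R\max(b_i^j,b_i^k)+o(R)\qquad(i=1,2,3),\\
\sum_{v\neq v_1,v_2,v_3}\log^+\|x_j-x_k\|_v=o(R).
\end{gather*}
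Then $\sum_j\size\nabla(b^j)\leq L$.
\end{prop}

{\bf Proof.} We may suppose $J\geq2$. One of a fixed finite set of linear forms separates the $x_j$, so we may take $m=1$. Let $S$ consist of the $v_i$ and the archimedean valuations. After multiplying by a positive integer of size $e^{o(R)}$, we may assume that all differences $x_j-x_k$ are $S$-integers.

Regard the $x_j$ as elements of the $K$-vector space of sequences modulo eventually zero sequences, and let $E$ be the span of their differences. Pass to a subsequence for which $e=\dim E$ is least. Then no non-zero element of $E$ vanishes infinitely often. For a set $I$ of indices, let $\rk I$ be the largest number of affinely independent $x_j$ with $j\in I$. A {\it basis} is an affinely independent set of $e+1$ indices.

We claim that any three bases $I_1,I_2,I_3$ satisfy
\begin{equation}\label{bases}
L+\sum_{i=1}^3\sum_{j\in I_i}b_i^j\geq0 .
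\end{equation}
(Adapting a basis to each valuation is the method of \cite{CZ}.) Let $y=(y_1,\dots,y_e)$ be a linear basis of $E$ made of differences. Let $j_i$ minimize $b_i^j$ on $I_i$. The differences $x_j-x_{j_i}$, $j\in I_i\setminus\{j_i\}$, are $e$ fixed independent linear forms in $y$. Use them at $v_i$, and use the coordinates at the other valuations of $S$. The logarithm of the double product in Theorem \ref{subspace} is at most $R$ times the left side of (\ref{bases}), plus $o(R)$. The logarithmic height of $y$ is $O(R)$, and $y$ lies in a given proper subspace only finitely often. This proves (\ref{bases}).

Put $c_j=-b_2^j-b_3^j$, so that $\size\nabla(b^j)=c_j-b_1^j$. The greedy algorithm gives a basis $I_1$ which, for every real $a$, contains $\rk\{j:b_1^j<a\}$ indices with $b_1^j<a$. In the same way choose $I_2=I_3$ for the sets $\{j:c_j>a\}$. For each $a$ these two sets together contain all indices. By (\ref{bases}) and the submodularity of the rank,
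\begin{align*}
L&\geq\sum_{j\in I_2}c_j-\sum_{j\in I_1}b_1^j\\
&=\int_\R\big(\rk\{j:c_j>a\}+\rk\{j:b_1^j<a\}-(e+1)\big)\,da\\
&\geq\int_\R\rk\{j:b_1^j<a<c_j\}\,da .
\end{align*}

It remains to show that each set $I(a)=\{j:b_1^j<a<c_j\}$ is affinely independent. To $j\in I(a)$ attach the segment $[b_2^j,-a-b_3^j]$, which has positive length. For distinct $j,k\in I(a)$, the hypotheses and the product formula give
$$
-a-\max(b_3^j,b_3^k)-o(1)\leq R^{-1}\log|x_j-x_k|_{v_2}\leq\max(b_2^j,b_2^k)+o(1).
$$
So the two segments have disjoint interiors, and the middle term accumulates only in the closed gap between them. Order the segments from left to right. The gaps between consecutive segments are pairwise disjoint. The corresponding differences therefore have distinct exponential orders of magnitude at $v_2$, and so they are linearly independent. \qed

\section{Packings by polyhedra}

The dimension of the residual set of a packing was studied by Eggleston \cite{Eg} and Larman \cite{La}. We will bound it from below by finding many places where the set is not flat, an idea familiar from \cite{BJ}.

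\subsection{Definitions}
In this section $F=\bigoplus_{v\in\RR}F_v$ is an orthogonal sum of $s\geq3$ Euclidean spaces, $d=\dim F$, and $\HH^{d-1}$ is the Hausdorff measure. Let $\Lambda_v=-\Lambda_v$ be a finite non-empty set of unit vectors of $F_v$. A function is {\it admissible} if it has the form
$$
f(t)=\sum_v\min_{\lambda_v\in\Lambda_v}\big(\langle\lambda_v,t_v\rangle+c_{v,\lambda_v}\big),\qquad c_{v,\lambda_v}\in\R\cup\{+\infty\},
$$
with every minimum finite. A vector $\lambda_v$ which attains the minimum is {\it active} at $t_v$, and $\lambda=(\lambda_v)$ is active at $t$ if all its components are. For such $\lambda$ put
$$
l_v(t)=\sup\{\tau\geq0:\ \lambda_v\text{ is active at }t_v+\tau\lambda_v\}.
$$
Let $2c_1$ be the least distance between two vectors of the same $\Lambda_v$. For unit vectors, $\langle\lambda_v-\lambda_v',\lambda_v\rangle=\frac12|\lambda_v-\lambda_v'|^2$. Hence:
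\begin{enumerate}
\item[(A)] If $\lambda_v$ is active at $t_v$ and $\tau>0$, then $\lambda_v$ is the only active vector on the open ball of radius $c_1\tau$ about $t_v-\tau\lambda_v$.
\end{enumerate}

A {\it packing} is a countable family of admissible functions $f_q$ such that $f_q+f_{q'}\leq0$ for $q\neq q'$. The open convex polyhedra $P_q=\{f_q>0\}$ are disjoint, and we discard the empty ones. Put
$$
Z=F\setminus\bigcup_qP_q,\qquad \phi=\sup_q\max(f_q,0)=\sqrt s\,\operatorname{dist}(\cdot,Z).
$$
For $t\in P_q$ the numbers $l_v(t)$ refer to $f_q$. They are well defined almost everywhere. A ball $B(t,\rho)$ is {\it $\theta$-rough} if $t\in Z$ and for every unit vector $e$ there is $z\in Z\cap B(t,\rho)$ with $|\langle z-t,e\rangle|>\theta\rho$.

The boundary of $P_q$ is the union of the {\it faces}
$$
\Phi_{q,\lambda}=\{t:\ f_q(t)=0,\ \lambda\text{ is active for $f_q$ at }t\}.
$$
Given $\lambda$ and distinct $v_1,v_2,v_3\in\RR$, a {\it plane} is a set
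$$
\Pi=\Big\{t^0+\sum_{i=1}^3\tau_i\lambda_{v_i}:\ \tau_1+\tau_2+\tau_3=0\Big\}.
$$
The faces $\Phi_{q,\pm\lambda}$ lie in countably many hyperplanes, each foliated by such planes. Integration over planes refers to Fubini's theorem in these hyperplanes.

The sets $\Phi_{q,\lambda}\cap\Pi$ and $\Phi_{q,-\lambda}\cap\Pi$ with non-empty interior are the {\it positive} and {\it negative cells} of $\Pi$. By (A) they are positive and negative triangles in the coordinates $\tau$, possibly with some $b_i=-\infty$ and infinite size. At each point of a cell, $\sum_il_{v_i}$ is equal to its size. Cells of the same sign have disjoint interiors, because an interior point of a cell can be pushed into $P_q$ in the direction $\pm\lambda_{v_1}$. We will impose the following condition.
\begin{enumerate}
\item[(T)] In every plane, if $\Delta$ is a bounded positive triangle inside a positive cell and $\nabla_1,\dots,\nabla_J\subset\Delta$ are negative triangles inside distinct negative cells, then $\sum_j\size\nabla_j\leq2\size\Delta$.
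\end{enumerate}
Replacing $\lambda$ by $-\lambda$, we see that (T) is symmetric in the two signs.

\subsection{Three lemmas}

\begin{lem}\label{long}
Let $0<\eps\leq\delta\leq1$. The points $t\in B(0,2)$ with $0<\phi(t)\leq\eps$ and $\max_vl_v(t)>\delta$ form a set of volume $O(\eps/\delta)$. The points of faces with $\max_vl_v>\delta$ form a set $A_\delta$ of locally finite $\HH^{d-1}$-measure.
\end{lem}

{\bf Proof.} Fix $v$ and the active vector $\lambda$, and consider a line parallel to $\lambda_v$. Each polyhedron which contributes a point meets this line in an interval longer than $\delta$. It contributes length at most $\eps$ to the first set and one point to the second. Integrate over the lines. \qed

\medskip
The next fact is well known; compare \cite{NPS}.

\begin{lem}\label{perimeter}
Let disjoint open convex polyhedra $P_j$ cover almost all of an open set $\Omega\subset\R^e$. Suppose that $\bigcup_j\partial P_j$ has locally finite $\HH^{e-1}$-measure in $\Omega$. Then almost every point of $\partial P_j\cap\Omega$ is interior to a facet of $P_j$ and to a facet of another $P_k$, and the two outer normals are opposite.
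\end{lem}

{\bf Proof.} Take lines in a direction transversal to a given facet of $P_j$. Inside $\Omega$, almost every such line is covered up to a null set, avoids all faces of codimension two, and meets $\bigcup_k\partial P_k$ in a locally finite set. So it enters another polyhedron at the point where it leaves $P_j$. The normals are opposite by disjointness. \qed

\begin{lem}\label{planar}
There is $c_2>0$ with the following property. Assume {\rm(T)}, and let $\Delta$ be a bounded positive triangle inside a positive cell. Then either one negative cell covers at least $0.99$ of the area of $\Delta$, or a proportion at least $c_2$ of $\Delta$ lies in no negative cell.
\end{lem}

{\bf Proof.} Suppose not. Take a sequence of counterexamples whose uncovered proportion tends to $0$, and rescale so that $\Delta$ is fixed. Order the negative cells $\nabla_j$ by the decreasing inradius $\rho_j$ of $\nabla_j\cap\Delta$. By (T), $\sum\rho_j\ll1$, so $\rho_j\ll1/j$.

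Let $\Delta'$ be a compact subset of the interior of $\Delta$. Every point of a cell lies in subtriangles of the same sign and of all smaller sizes. Hence, for $j$ large in terms of $\Delta'$, a cell $\nabla_j$ which meets $\Delta'$ has size $O(\rho_j)$. So the cells with $j>J$ cover an area $O(1/J)$ of $\Delta'$.

Pass to a subsequence along which each $\nabla_j\cap\Delta$ converges. The limits cover almost all of $\Delta$, and their boundaries have locally finite length in its interior. Two negative triangles never have opposite outer normals. By Lemma \ref{perimeter}, no non-degenerate limit has boundary points in the interior of $\Delta$. So one limit is all of $\Delta$, a contradiction. \qed

\subsection{Main proposition}

\begin{prop}\label{flat}
Consider a packing which satisfies {\rm(T)} and has $0\in Z$. Let $Z^*$ be the set of points of $\Omega=B(0,2)$ which are centers of arbitrarily small $\frac12$-rough balls. If $\HH^{d-1}(Z^*)<\infty$, then $Z\cap B(0,6/5)$ lies in a hyperplane.
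\end{prop}

{\bf Proof.} {\it Step 1: two kinds of points of $Z^*$.} The Lebesgue density points of $Z\cap\Omega$ belong to $Z^*$. So $Z\cap\Omega$ has volume zero.

Call a point of $\Phi_{q,\lambda}$ {\it free} if it lies in no $\Phi_{q',-\lambda}$. Let $t\in\Omega$ be free and outside all faces of codimension two. Then $t$ is on the boundary of no other polyhedron, so points of $Z$ accumulate at $t$ along the outer normal. Let $\rho'$ be the distance from $t$ to such a point. For small $\rho'$, the set $Z$ also contains the disc of radius $\rho'$ about $t$ in the facet. As $1/\sqrt2>0.55$, the ball $B(t,1.1\rho')$ is $\frac12$-rough. Hence the free points of $\Omega$ have finite $\HH^{d-1}$-measure.

{\it Step 2: $\bigcup_q\partial P_q$ has locally finite measure in $\Omega$.} Fix a compact $\Omega'\subset\Omega$, a vector $\lambda$ and a triple of valuations, and consider a plane $\Pi$. The {\it parent} of a bounded cell is the cell of opposite sign which covers at least $0.99$ of its area, if there is one. Each side of the parent cuts off from the child a corner of relative size at most $0.1$. So the size of the parent is at least $1.7$ times that of the child.

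The children of a cell $\nabla$ have total area at most $\frac{100}{99}\operatorname{area}\nabla$. If $\nabla$ has a parent, that parent is not among these children and does not overlap them. Their total area is then at most $\frac1{99}\operatorname{area}\nabla$. Therefore a bounded cell and all its descendants have total area at most three times its own.

Call a cell {\it small} if its size is at most $3\delta$. The other cells lie in $A_\delta$. Every small cell meeting $\Omega'$ has a last small ancestor $\Delta$, possibly itself. Since sizes grow geometrically, $\Delta$ is within $O(\delta)$ of $\Omega'$. We fix $\delta$ so small that $\Delta\subset\Omega$. If $\Delta$ has no parent, a proportion $c_2$ of it is free, by Lemma \ref{planar}. Otherwise $0.99$ of it lies in $A_\delta$.

So the area covered by cells in $\Pi\cap\Omega'$ is at most a constant times the area of the points of $\Pi\cap\Omega$ which are free or lie in $A_\delta$. Integrate over $\Pi$, and use Step 1 and Lemma \ref{long}.

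{\it Step 3: contacts extend across $\Omega$.} By Steps 1 and 2 and Lemma \ref{perimeter}, the free points of $\Omega$ form a null set. So they have area zero in almost every plane $\Pi$. Suppose that a positive and a negative cell of such a plane have common interior points in $\Omega$. Then both contain $\Pi\cap\Omega$. Otherwise a side of one of them passes through the interior of the other within $\Omega$, because their outer normals are all different. A small triangle in the second cell, of the same sign as that cell and with half of its area in the first, would contradict Lemma \ref{planar}.

Let $\Phi_{q,\lambda}$ be a facet meeting $\Omega$, and let $E$ be its hyperplane. Choose $q'$ such that $\Psi=\Phi_{q,\lambda}\cap\Phi_{q',-\lambda}$ has positive measure in $\Omega$. For almost every $t\in\Psi\cap\Omega$ and every triple, the plane through $t$ stays in $\Psi$ as long as it stays in $\Omega$. Now $\Psi$ is defined in $E$ by inequalities
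$$
\langle\lambda_v'\mp\lambda_v,t_v\rangle\geq\mathrm{const},\qquad\lambda_v'\neq\pm\lambda_v .
$$
The left side is not constant on the planes of a triple containing $v$. So the relative boundary of $\Psi$ cannot meet $\Omega$, and $\Psi\supset E\cap\Omega$.

{\it Step 4: conclusion.} Since $0\in Z$ and $Z\cap\Omega$ is null, there are facets arbitrarily close to $0$. Apply Step 3 to one which is close enough. Every $t_v$ with $|t_v|<6/5$ is then a component of a point of $E\cap\Omega$, because $\frac65\sqrt2<2$. Hence $f_q$ and $f_{q'}$ are affine and opposite on $B(0,6/5)$. So $Z\cap B(0,6/5)\subset E$. \qed

\begin{remark}
Condition (T) cannot be dropped. Start from the tiling of $\R^3$ by regular octahedra and tetrahedra, and repeatedly inscribe an octahedron in every remaining tetrahedron. Then $Z^*$ lies in a union of Sierpi\'nski tetrahedra, which has locally finite $\HH^2$-measure. This packing is known from Han's theorem on syzygy gaps in characteristic $2$ (see \cite{Te}).
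\end{remark}

\subsection{Many valuations}
Let $Y_\rho$ be the union of $Z$ and of the set of points where $0<\phi\leq\rho$ and $l_v\leq\rho$ for at least $s/5$ valuations $v$.

\begin{prop}\label{many}
There is $\kappa_1\geq20$, depending only on $c_1$ and $\max_v\#\Lambda_v$, such that for $s\geq\kappa_1$, every packing and all $L,\rho>0$,
$$
\vol\big(Y_{\kappa_1\rho/s}\cap B(0,L+\kappa_1\rho)\big)\geq\kappa_1^{-1}\vol\big(Y_\rho\cap B(0,L)\big).
$$
\end{prop}

{\bf Proof.} The constants in this proof do not depend on $s$. We may assume that $Z$ accounts for at most half of $Y_\rho\cap B(0,L)$. By the pigeonhole principle, there are $v$, distinct $\lambda,\lambda'\in\Lambda_v$, and a subset $Y'$ of comparable volume, disjoint from $Z$, with the following property. For $t\in Y'$ the vector $\lambda$ is active at $t_v$, $l_v(t)\leq\rho$, and $\lambda'$ is active at $t_v+l_v(t)\lambda$. Put
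$$
h=8\rho(\lambda'-\lambda)/|\lambda'-\lambda|^2\in F_v,\qquad \rho'=121\rho/(c_1^2s).
$$
Then $\langle\lambda',h\rangle=-\langle\lambda,h\rangle=4\rho$ and $4\rho\leq|h|\leq4\rho/c_1$. For $t\in Y'\cap P_q$ we get $f_q(t+h)\leq-3\rho$ and $f_q(t-h)\leq-\rho$. In particular $\phi(t\pm h)\leq|h|$.

Let $A$ be the union of $Z$ and of the set where $0<\phi\leq|h|$ and $l_w\leq\rho'$ for at least $s/4$ valuations $w$. We claim that one of the points $t,t\pm h$ is in $A$. If not, they lie in three polyhedra, which are distinct by convexity. By (A), for more than $s/4-1$ valuations $w\neq v$ the three functions are affine in the $w$-th variable on the ball of radius $c_1\rho'$ about $t_w$. Among any three unit vectors, two have a sum of length at least $1$. So two of the functions, $f$ and $f'$, have such gradients for at least $s/15$ of these $w$. Moving in these variables, we obtain
$$
\sup(f+f')\geq-2|h|+c_1\rho's/15>0,
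$$
which is impossible in a packing. This proves the claim, and so
$$
\vol\big(A\cap B(0,L+|h|)\big)\geq\vol(Y')/3 .
$$

Again we may assume that $Z$ accounts for at most half of this set. For some $w$, at least a quarter of the rest has $l_w\leq\rho'$. To that part apply the map $t\mapsto t+(l_w(t)-\phi(t))\lambda_w$, where $\lambda_w$ is active at $t_w$. This map reverses each maximal segment parallel to $\lambda_w$ on which $f_q>0$ and $\lambda_w$ is active. So it preserves volume, interchanges $\phi$ and $l_w$, and does not change the other $l_{w'}$. It moves points by at most $|h|+\rho'$. Since $s/4-1\geq s/5$, the image lies in $Y_{\rho'}$. \qed

\section{Groups of semisimple $K$-rank one}

In this section $s\geq3$ and $\G$ has a single simple $K$-root $\alpha$. We scale the norms so that $|\alpha|=1$, and put $\Lambda_v=W_v\alpha$. This set is symmetric because $\be^-$ is conjugate to $\be$. It lies in the orbit of $\alpha$ under the absolute Weyl group. So the constant $\kappa_1$ of Proposition \ref{many} can be chosen to depend only on $\G$.

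\subsection{The packing of an orbit}
Let $\mathbf e$ be a $K$-rational generator of the top exterior power of $\operatorname{Lie}\U$. The group $\be$ acts on $\mathbf e$ by a character equal to $\nu\alpha$ on $\fa$, where $\nu>0$. Hence
$$
\nu\,\alpha(H(g))=-\sum_v\log\|g_v\mathbf e\|_v+O(1).
$$
Let $w_0\in\G(K)$ represent the reflection in $\alpha$. Orbits of unipotent groups in affine varieties are closed. So $y\mapsto yw_0\mathbf e$ is an isomorphism of $\U$ onto a closed subvariety, on which the coordinate along $w_0\mathbf e$ is $1$. The entries of $y$ are thus polynomials in $yw_0\mathbf e$. It follows that for some $c>0$ and all $y\in\U(\A)$ and $m\in\M(\A)$,
\begin{equation}\label{pair}
\alpha(H(ym))+\alpha(H(ymw_0))=\alpha(H(yw_0))\leq c^{-1}-c\hgt(y).
\end{equation}

By (\ref{bruhat}), the norm of a vector in $G_v\mathbf e$ is comparable to the largest norm of its components of weight $\nu\lambda_v$, $\lambda_v\in\Lambda_v$. So for every coset $q=\gamma\be(K)$ in $\G(K)$ these components of $g\gamma\mathbf e$ define an admissible function $f_q$ with
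$$
f_q(t)=\alpha(H(a_tg\gamma))+O(1),
$$
uniformly in $g$, $q$ and $t$. Every other coset is represented by $\gamma uw_0$ with a unique $u\in\U(K)$. By (\ref{pair}), after subtracting a fixed constant the $f_q$ form a packing. We denote its data by $Z_g$ and $\phi_g$. By (R1),
\begin{equation}\label{low}
\phi_g(t)\leq1\ \Longrightarrow\ \alpha(H(a_tg\gamma))=O(1)\text{ for some }\gamma\in\G(K).
\end{equation}

\subsection{Limit packings}
From now on we often work with sequences. We omit the index and pass to subsequences freely.

Take a sequence $(g,t^0,R)$ with $R\to\infty$ and $\phi_g(t^0)=O(R)$. Rescale the functions to $t\mapsto R^{-1}f_q(t^0+Rt)$. The rescaled $\phi_g$ converge locally uniformly to some $\phi$. For each point of a countable dense subset of $\{\phi>0\}$, take the sequence of polyhedra which contain it. By a diagonal argument we may assume that their constants $c_{v,\lambda_v}$, suitably distributed among the $v$, converge. We may also assume that any two of these sequences are eventually equal or eventually different.

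The limits form a packing with function $\phi$, which we call a {\it limit packing}. The rescaled $Z_g$ converge to its set $Z$ locally in the Hausdorff sense. In particular, a $\theta$-rough ball of the limit is a limit of $\theta$-rough balls.

\begin{prop}\label{T}
Every limit packing satisfies {\rm(T)}.
\end{prop}

{\bf Proof.} Let $\Delta=\{\tau_i\leq e_i\}$ lie in $\Phi_{q_0,\lambda}$, and let $\nabla_j=\nabla(b^j)\subset\Delta$ lie in $\Phi_{q_j,-\lambda}$. Translating $g$ by elements of $T$, we may assume that $t^0=0$ and that the plane is parametrized by $t(\tau)=\sum\tau_i\lambda_{v_i}$. Shrink all triangles slightly. By (A), $\lambda_{v_i}$ is then the only active vector of $f_{q_0}$ at $e_i\lambda_{v_i}$.

Let $\gamma$ represent $q_0$, and decompose $a_{Re_i\lambda_{v_i}}g_{v_i}\gamma$ by (\ref{bruhat}). Its Weyl element $w$ eventually satisfies $w\alpha=\lambda_{v_i}$, since the component of weight $\nu w\alpha$ is comparable to the norm. When $e_i$ is replaced by a smaller $\tau_i$, the factor in $\U^-$ stays bounded. Use the Iwasawa decomposition at the other valuations. We obtain $b\in\be(\A)$ such that, for $\tau\in\Delta$, the element $a_{Rt(\tau)}g\gamma$ differs by a bounded left factor from $h_\tau b$. Here $h_\tau\in\de(\A)$ has the components $a_{R\tau_i\alpha}$ at $v_i$, and $1$ elsewhere.

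We have $H(h_\tau)=O(1)$. Since $f_{q_0}=0$ on $\Delta$, also $\alpha(H(b))=o(R)$. Multiply $g$ by a central element, which does not affect the packing, and multiply $\gamma$ by an element of $\M(K)$. By (R2) we may then assume that $b=my$ with $m\in\M(\A)$, $y\in\U(\A)$ and $\hgt(m)=o(R)$.

Let $\gamma u_jw_0$ represent $q_j$. The element $m$ commutes with $h_\tau$, and $f_{q_j}=0$ on $\nabla_j$. So (R3) and (\ref{pair}) give
\begin{equation}\label{slow}
\hgt(h_\tau yu_jh_\tau^{-1})=o(R)\qquad(\tau\in\nabla_j).
\end{equation}
Put $u_{jk}=u_k^{-1}u_j=(yu_k)^{-1}(yu_j)$. Conjugation by $h_\tau$ multiplies the $v_i$-adic norm on the root space $\mathfrak g_{p\alpha}$, $p=1,2$, by $e^{-pR\tau_i+O(1)}$. So the $v_i$-adic bound contained in (\ref{slow}) holds for all $\tau_i\geq b_i^j$. Hence the $\mathfrak g_{p\alpha}$-component of $\log u_{jk}$ has $v_i$-adic norm at most
$$
\exp\big(pR\max(b_i^j,b_i^k)+o(R)\big).
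$$
Moreover, the sum of $\log^+\|u_{jk}\|_v$ over the other $v$ is $o(R)$.

Write $u_j=\exp(x_j+z_j)$ with $x_j\in\mathfrak g_\alpha(K)$ and $z_j\in\mathfrak g_{2\alpha}(K)$. The $\mathfrak g_\alpha$-component of $\log u_{jk}$ is $x_j-x_k$. If it vanishes and $j\neq k$, then $\log u_{jk}=z_j-z_k\neq0$. Group the indices according to the value of $x_j$. We may assume that the grouping is constant along the sequence.

Apply Proposition \ref{dio}, with $2R$ in place of $R$, to the $z_j$ of one group. It shows that the total size of the triangles of the group is at most the size of their hull. Apply it again to these hulls and the distinct values of $x_j$. It shows that $\sum_j\size\nabla_j$ is at most the size of the hull of all $\nabla_j$. This is at most $2\size\Delta$. \qed

\subsection{The estimate in rank one}

\begin{prop}\label{rankone}
There is $\eta\in(0,1)$, with $\eta\geq1-2\log\kappa_1/\log s$, such that for every $\theta\in(0,\frac12]$, every $g$, and every $\theta$-rough ball $B(t^0,R)$ of $Z_g$ with $R\geq1$,
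$$
\vol\{t\in B(t^0,3R):\ \phi_g(t)\leq1\}\gg_\theta R^{d-1+\eta}.
$$
\end{prop}

{\bf Proof.} The estimate is trivial for bounded $R$. A sequence of $\theta$-rough balls with $R\to\infty$ gives a limit packing in which $0\in Z$ and $Z\cap B(0,6/5)$ is not in a hyperplane. By Propositions \ref{flat} and \ref{T},
\begin{equation}\label{infinite}
\HH^{d-1}(Z^*)=\infty .
\end{equation}

{\bf Claim.} There is $\eps=\eps(\theta)\in(0,\frac12)$ such that every $\theta$-rough ball $B(t^0,R)$ with $R\geq\eps^{-2}$ admits finitely many $\frac12$-rough balls $B(t_i,\rho_i)$ with these properties: $\eps R\leq\rho_i\leq R/2$, the balls $B(t_i,2\rho_i)$ are disjoint and lie in $B(t^0,2R)$, and $\sum\rho_i^{d-1}\geq2R^{d-1}$.

Indeed, take counterexamples with $\eps\to0$ and pass to a limit packing. By (\ref{infinite}) and the Vitali covering lemma, it has finitely many $\frac12$-rough balls of radii less than $\frac12$ with $\sum\rho_i^{d-1}>2$, whose doubles have disjoint closures inside $B(0,2)$. These balls persist in the approximating packings, a contradiction.

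Define $\eta_0$ by $\eps(\frac12)^{\eta_0}=\frac12$. For $\theta=\frac12$ the Claim gives $\sum\rho_i^{d-1+\eta_0}\geq R^{d-1+\eta_0}$. Iterate until all radii are less than $\eps^{-2}$. We get $\gg R^{d-1+\eta_0}$ disjoint balls of radius at least $1$, centered on $Z_g$ and contained in $B(t^0,2R)$. For general $\theta$, apply this to one of the balls given by the Claim. This proves the estimate with $\eta_0$, which suffices when $s\leq\kappa_1^2$.

Let $s>\kappa_1^2$ and $\delta=1/(2\kappa_1)$. We assert that for large $R$
$$
\vol\big(Y_{\delta R}\cap B(t^0,2R)\big)\gg_\theta R^d .
$$
Otherwise Lemma \ref{long} yields a limit packing in which $\{\phi<\eps\}\cap B(0,2)$ has volume $O(\eps)$ for all small $\eps$. Then $\HH^{d-1}(Z\cap B(0,2))$ is finite, contrary to (\ref{infinite}).

Now apply Proposition \ref{many} with $\rho=\delta R(\kappa_1/s)^j$ for $j=0,1,\dots$, until $\rho\leq1$. The radius of the ball grows by at most $R$ in total. The volume is divided by $O(R^\beta)$, where
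$$
\beta=\frac{\log\kappa_1}{\log(s/\kappa_1)}\leq\frac{2\log\kappa_1}{\log s}.
$$
Since $\phi_g\leq1$ on $Y_1$, the estimate holds with $\eta=1-\beta$. \qed

\medskip
Relative to a sequence $R\to\infty$, call a sequence $h\in\G(\A)$ {\it slow} if $\hgt(h)=o(R)$. Call a sequence in $G_v$, or in $G_\RR=\prod_{v\in\RR}G_v$, {\it tiny} if its distance from $1$ is $O(e^{-cR})$ for some $c>0$. Tiny sequences form a group which is normalized by the slow ones.

\begin{cor}\label{opposite}
Let $b\in\be(\A)$ be slow, and suppose that
$$
\vol\{t\in B(0,R):\phi_b(t)\leq1\}=o(R^{d-1+\eta}).
$$
Then along a subsequence there is a slow $u\in\U(K)$ such that, for every $v\in\RR$, we have $b_vu\in n_v\M(K_v)$ with $n_v\in\U(K_v)$ tiny.
\end{cor}

{\bf Proof.} Form a limit packing with $t^0=0$. The coset $\be(K)$ contributes the function $\langle\lambda,\cdot\rangle$, where $\lambda=(\alpha,\dots,\alpha)$. By Proposition \ref{rankone}, the ball $B(0,\frac14)$ is not $\theta$-rough for any $\theta$. So it meets $Z$ only in $\lambda^\perp$. Its negative half therefore lies in a single $P_q$, and $f_q=0$ on $\lambda^\perp\cap B(0,\frac14)$.

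Let $uw_0$ represent $q$, and write $b=my$ with $m\in\M(\A)$ and $y\in\U(\A)$. As in (\ref{slow}), the sequence $a_{Rt}yua_{Rt}^{-1}$ is slow for all $t=(\tau_v\alpha)_v$ with $\sum\tau_v=0$ and $|t|<\frac14$. Taking $t=0$ shows that $u$ is slow. Taking $\tau_v<0$ shows that $y_vu$ is tiny. Put $n_v=m_vy_vum_v^{-1}$. \qed

\section{Proofs of Theorem \ref{main} and of Corollary \ref{sln}}

Let $\G$ be arbitrary and $s\geq3$. If there are no $K$-roots then every point is split, so we assume that there are some. For an indivisible $K$-root $\beta$, let $\U_\beta$ be the unipotent group belonging to $\beta$ and $2\beta$. Let $\LL_\beta$ be the centralizer of the torus $(\ker\beta)^\circ\subset\de$. It has semisimple $K$-rank one and contains $\M$ and all $\T_v$.

Let $\eta$ be the least of the exponents which Proposition \ref{rankone} gives for the groups $\LL_\beta$. It satisfies the bound in Theorem \ref{main}(c), so it remains to prove (b) with this $\eta$.

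\subsection{Orbits with few returns}
Fix a large compact $C_1\subset X$. The requirements on it appear below and depend only on $\G$ and $T$. A sequence $g$ is {\it sparse at scale $R$} if $V(g,C_1,R)=o(R^{d-r+\eta})$.

Let $\be'\supset\M$ be a minimal parabolic $K$-subgroup for which $\beta$ is simple. Then $\be'=\M\U_\beta\ltimes\N$, where $\N$ is unipotent and normalized by $\LL_\beta$. We write $b\mapsto\bar b$ for the projection onto $\M\U_\beta$.

\begin{lem}\label{levi}
Let $g=knb$ be sparse at scale $R$, where $k\in\mathcal K^\RR$, $n\in G_\RR$ is tiny, $b\in\be'(\A)$ and $\bar b$ is slow. Then along a subsequence there is a slow $u\in\U_\beta(K)$ such that, for every $v\in\RR$, we have $\bar b_vu\in n'_v\M(K_v)$ with $n'_v\in\U_\beta(K_v)$ tiny.
\end{lem}

{\bf Proof.} Choose $c\in(0,\frac12)$ such that $a_tna_t^{-1}\to1$ uniformly for $|t|\leq cR$. Let $c'$ be much smaller than $c$. Consider the packing of $\bar b$ in $\LL_\beta$, and let $E$ be the set of $t\in B(0,c'R)$ with $\phi_{\bar b}(t)\leq1$.

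Let $\zeta(t)$ be the orthogonal projection of $H(a_t\bar b)$ onto $\ker\beta\subset\fa$, where $H$ now refers to $\LL_\beta$. This projection is given by $K$-characters of $\LL_\beta$, so it is invariant under right multiplication by $\LL_\beta(K)$. Regard $\zeta(t)$ as a vector of $F_{v}$ for one fixed $v$, and put $p=t-\zeta(t)$. Then $|p|\leq cR$.

For $t\in E$, (\ref{low}) and (R2) show that $a_p\bar b$ lies over a fixed compact subset of $\LL_\beta(\A)/\LL_\beta(K)$. As $\N(\A)/\N(K)$ is compact, $a_pb$ and $a_pg$ lie over a fixed compact subset of $X$. We let $C_1$ contain a neighborhood of it. Since $t-p$ lies in a space of dimension $r-1$,
$$
\vol E\ll R^{r-1}V(g,C_1,R)=o(R^{d-1+\eta}).
$$
Now apply Corollary \ref{opposite} to $\LL_\beta$. \qed

\begin{lem}\label{gallery}
Let $g=knb$ be sparse at scale $R$, where $k\in\mathcal K^\RR$, $n\in G_\RR$ is tiny and $b\in\be(\A)$ is bounded. Then along a subsequence there is $\gamma\in\G(K)$ such that $g\gamma$ is slow and $g_v\gamma\in n'_v\M(K_v)$ with $n'_v$ tiny, for all $v\in\RR$.
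\end{lem}

{\bf Proof.} Let $\be=\be_0,\dots,\be_l=\be^-$ be a minimal gallery of minimal parabolic $K$-subgroups containing $\M$. We prove the assertion with $\be\cap\be_i$ in place of $\M$, by induction on $i$. It holds for $i=0$, and $\be\cap\be_l=\M$.

Assume it for $i$. Let $\beta$ be the simple root of $\be'=\be_i$ which is not a root of $\be_{i+1}$. It is a root of $\be$, and
$$
\be\cap\be_i=\M\U_\beta\ltimes(\U\cap\N),\qquad\be\cap\be_{i+1}=\M\ltimes(\U\cap\N).
$$
Use the Iwasawa decomposition for $\be_i$ outside $\RR$, and apply Lemma \ref{levi} to $g\gamma$. Then $\gamma u$ has the required property for $i+1$. \qed

\medskip
Let $\mu$ run over the roots of $\T_v$ which are non-trivial on $\de$. By the big cell decomposition, an element of $G_v$ close to $1$ is the product of an element $n_v=\prod_\mu\exp X_{v,\mu}$ and an element of $\M(K_v)$. Here $X_{v,\mu}$ lies in the root space of $\mu$, and the product is taken in a fixed order, with the roots of $\U^-$ first. If the element is tiny then the $X_{v,\mu}$ are exponentially small. For $n=(n_v)_{v\in\RR}$ of this form, put
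$$
\sigma(n)=\min_{v,\mu}\big(-|\mu|^{-1}\log\|X_{v,\mu}\|_v\big).
$$
This number is finite unless $n=1$.

\begin{lem}\label{edge}
Let $g_v\in n_v\M(K_v)$ for $v\in\RR$. Suppose that $\sigma=\sigma(n)$ is finite and tends to infinity, and that $\hgt(g)=o(\sigma)$. Then $g$ is not sparse at scale $3\sigma$.
\end{lem}

{\bf Proof.} Suppose that it is. We may assume that the minimum is attained at a fixed pair $(v_0,\mu_0)$. Choose two more valuations $v_1,v_2\in\RR$. Define $t\in F$ by
$$
t_{v_0}=-\sigma\mu_0/|\mu_0|,\qquad t_{v_1}=t_{v_2}=-\tfrac12p_{v_0}(t_{v_0}),
$$
the other components being $0$. Then $H(a_t)=O(1)$, and $a_tg$ is sparse at scale $\sigma$. We have
$$
\log\|\operatorname{Ad}(a_t)X_{v,\mu}\|_v\leq-\sigma|\mu|-\mu(t_v)+O(1),
$$
with equality for $(v_0,\mu_0)$. So all factors of $a_tna_t^{-1}$ are tiny, except possibly those at $v_0$ for which $\mu$ is a positive multiple of $\mu_0$. Let $\beta$ be the indivisible $K$-root of which $\mu_0|_\fa$ is a positive multiple. Then $a_tna_t^{-1}=n'y_0$, where $n'$ is tiny and $y_0\in\U_\beta(K_{v_0})$ is bounded and stays away from $1$.

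Choose $\be'$ with $\beta$ simple, and use the Iwasawa decomposition outside $\RR$. We get $a_tg=kn'b$ with $\bar b=ym$. Here $y\in\U_\beta(\A)$ is slow, $y_{v_0}=y_0$, $y_{v_1}=1$, and $m\in\M(\A)$ has $H(m)=o(\sigma)$. After right multiplication by an element of $\M(K)$, the sequence $m$ is slow.

Lemma \ref{levi} gives a slow $u\in\U_\beta(K)$ such that $y_vm_vum_v^{-1}$ is tiny for all $v\in\RR$. Thus $u$ is tiny at $v_1$. The product formula for the entries of $u-1$ forces $u=1$ eventually. Then $y_0$ is tiny, a contradiction. \qed

\begin{prop}\label{key}
There is $c>0$ with the following property. If $g=knb$ is not split, where $k,n,b$ and $\xi$ are as in Lemma \ref{descent}, then $V(g,C_1,\sigma)\geq c\,\sigma^{d-r+\eta}$ for some $\sigma\geq1+\rho(\xi)$.
\end{prop}

{\bf Proof.} Take a sequence of counterexamples with $c\to0$. These $g$ are bounded, so $V(g,C_1,1)\gg1$ if $C_1$ is large enough. Hence $R=1+\rho(\xi)\to\infty$, and the sequence is sparse at every scale $\gg R$. By Lemma \ref{gallery}, we have $g_v\gamma\in n'_v\M(K_v)$ with $\sigma(n')\gg R$ and $\hgt(g\gamma)=o(R)$. As $g$ is not split, $\sigma(n')$ is finite. This contradicts Lemma \ref{edge}. \qed

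\subsection{The upper limit in Theorem \ref{main}(b)}
Let $g$ be non-split, and let $C\supset C_2=\bigcup_{w\in W}\dot wC_1$. Restrict the Haar measure of $T$ to the set of $a$ such that $ag$ lies over $C$, and let $\mathbf m$ be its image under $\Log$.

Fix a lattice in $F$ and a large $R$. For each lattice point $t$ with $|t|\leq R$, apply Lemma \ref{descent} to $a_tg$, and then Proposition \ref{key}. We obtain a point $p(t)=t-z$ with $|p(t)|\ll R$, and a number $\sigma(t)\geq1+\rho(\xi)$, such that
$$
\mathbf m\big(B(p(t),\sigma(t))\big)\gg\sigma(t)^{d-r+\eta}.
$$
The vector $\xi$ is within $O(\sigma(t))$ of the kernel of a simple root. So $t-p(t)$ is within $O(\sigma(t))$ of one of finitely many subspaces of dimension $r-1$.

If $\sigma(t)>R$ for some $t$, then $V(g,C,R')\gg R'^{\,d-r+\eta}$ for some $R'\asymp\sigma(t)$ with $R'>R$.

Otherwise, since $\sum_j2^{-j(1-\eta)}$ converges, there is $\sigma=2^{-j}R$ such that $\sigma/2<\sigma(t)\leq\sigma$ for $\gg(\sigma/R)^{1-\eta}R^d$ points $t$. Choose a maximal $2\sigma$-separated set among their $p(t)$, with $J$ elements. Counting the points $t$ gives
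$$
JR^{r-1}\sigma^{d-r+1}\gg(\sigma/R)^{1-\eta}R^d,
$$
that is, $J\sigma^{d-r+\eta}\gg R^{d-r+\eta}$. The $J$ balls are disjoint. So again $V(g,C,R')\gg R'^{\,d-r+\eta}$ for some $R'>R$. As $R$ is arbitrary, the assertion follows. \qed

\subsection{The limit in Theorem \ref{main}(b)}
Let $C$ contain a neighborhood of $C_2$ and the compact set from part (a). Suppose that $g$ is not split and that $V(g,C,R)\leq MR^{d-r}$ along a sequence $R\to\infty$.

We claim that for some $M'$ and all large $R$ in the sequence there is $a\in T$ such that $|\Log a|\leq R/12$, the point $ag$ lies over $C$, and
\begin{equation}\label{good}
V(ag,C,\sigma)\leq M'\sigma^{d-r}\qquad(1\leq\sigma\leq R/2).
\end{equation}
If not, the Vitali lemma covers the points $\Log a$, for all $a$ with the first two properties, by balls of radii $5\sigma_i$ with $\sum\sigma_i^{d-r}\leq MR^{d-r}/M'$. By the proof of part (a), every point of a ball $B(0,cR)$ can be moved to within $O(1)$ of one of these balls along one of finitely many $r$-dimensional subspaces. So $R^d\ll R^r\sum\sigma_i^{d-r}$. This is false for large $M'$, and the claim follows.

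Pass to a subsequence such that $ag\gamma\to g_\infty$ for suitable $\gamma\in\G(K)$. By (\ref{good}) and Fatou's lemma, $V(g_\infty,C_2,\sigma)\leq M'\sigma^{d-r}$ for all $\sigma\geq1$. By 6.2, $g_\infty$ is split. So we may assume that $g_{\infty,v}\in\dot w_v\M(K_v)$ for $v\in\RR$.

The sequence $g'=\dot w^{-1}ag\gamma$ is bounded, and $g'_v\in n_v\M(K_v)$ with $\sigma(n)$ finite and tending to infinity. By (\ref{good}) and Lemma \ref{edge}, eventually $\sigma(n)>R/6$. Since $|\Log a|\leq R/12$, it follows that
$$
\dot w^{-1}g\gamma=n'hm,
$$
where $n'\to1$ in $G_\RR$, the sequence $h$ is bounded and trivial at $\RR$, and $m\in\prod_{v\in\RR}\M(K_v)$.

The left side has a fixed image in $X$. By 2.2, $H(m)$ is bounded, and $m\delta$ is bounded for suitable $\delta\in\M(K)$. Hence $\gamma\delta$ is bounded in $\G(\A)$. Along a subsequence it is equal to a fixed $\gamma_0\in\G(K)$. Then $\dot w_v^{-1}g_v\gamma_0\in n'_v\M(K_v)$ for $v\in\RR$. Letting $n'\to1$ we see that $g$ is split, a contradiction. This completes the proof of Theorem \ref{main}. \qed

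\subsection{Proof of Corollary \ref{sln}}
We use the reduction of \cite[\S6]{To1}. Let $\mathbf S$ be the identity component of the Zariski closure of $g^{-1}Tg\cap\Gamma$. It is a $K$-torus contained in every $g_v^{-1}\de g_v$, and its centralizer $\LL$ contains these maximal tori. If $\LL$ is a torus, it is equal to each of them, and the orbit is closed by Theorem \ref{tom}.

Suppose that $\LL$ is not a torus. The centralizer of $\mathbf S$ in the matrix algebra is a product of matrix algebras over fields. So $\LL$ has a normal subgroup $\G'=\mathrm R_{E/K}\mathbf{SL}_m$ with $m\geq2$. The group $T'=g^{-1}Tg\cap\prod_v\G'(K_v)$ is a product of split maximal tori, and for it
$$
d'-r'=(m-1)(s[E:K]-1).
$$
Since $\mathbf S\cap\G'$ is finite, so is $T'\cap\Gamma$. By the unit theorem, the orbit $T'\pi(e)$ is therefore not split.

Conjugate $T'$ into standard position and apply Theorem \ref{main} to $\G'$. If $E=K$ and $m=2$, part (b) shows that the return time to a compact set is $\gg R^{s-1+\eta}$ for arbitrarily large $R$, where $\eta$ is the exponent of $\mathbf{SL}_2$. In all other cases $d'-r'\geq s$, and part (a) gives the same.

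Finally, $\mathbf S$ is central in $\LL$. So the logarithms of $T'$ and of the stabilizer span subspaces which meet only in $0$. Well separated elements of $T'$ thus remain separated modulo the stabilizer. Hence $V^*(\pi(g),C,R)\gg R^{s-1+\eta}$ for some compact $C$ and arbitrarily large $R$, contrary to the hypothesis. \qed

\section{Examples}

Assume that $\G$ has $K$-roots.

\subsection{The exponent is at most $1$}
Let $s\geq2$. Let $g$ have the component $y\in\U_\beta(K_{v_0})\setminus\{1\}$ at one valuation $v_0\in\RR$, and $1$ elsewhere. The only maximal $K$-split torus contained in $\T_v$ is $\de$, and $y\de y^{-1}\not\subset\M$. So $\pi(g)$ is not split. On the other hand, $a_tg$ lies in $\LL_\beta(\A)$. Apply (R3) to the parabolic $K$-subgroups with Levi factor $\LL_\beta$. It shows that the projection of $\sum_vp_v(t_v)$ onto $\ker\beta$ is bounded when $a_t\pi(g)\in C$. Hence $V(\pi(g),C,R)=O(R^{d-r+1})$.

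\subsection{Two valuations}
Let $\G=\mathbf{SL}_2$ and $\RR=\SSS=\{v_1,v_2\}$. Take $g$ as in 7.1, with $y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at $v_1$. This is one of the orbits studied in \cite{To2}. Let the components of $a$ be $\operatorname{diag}(a_i,a_i^{-1})$, with $|a_i|_{v_i}=e^{-t_i}$. For $z=e_1,\,e_2,\,e_2-e_1$ the product $\prod_v\|(ag)_vz\|_v$ is equal to
$$
e^{-t_1-t_2},\qquad e^{|t_1|+t_2},\qquad e^{t_1+|t_2|}.
$$
These numbers are bounded below when $a\pi(g)\in C$. That forces $t_1+t_2$ or $t_1-t_2$ to be bounded. So $V(\pi(g),C,R)=O(R)=O(R^{d-r})$, although $\pi(g)$ is not split.

\subsection{No rate holds for all $R$}
Let $\psi(R)\to\infty$. For each $j$, the set of $x$ such that $V(x,C,R)<\psi(R)R^{d-r}$ for some $R>j$ is open, and it contains all split points. The split points are dense, because $\prod_{v\in\RR}\M(K_v)\cdot\U^-(K)\U(K)$ is dense in $G_\RR$. They form a meager set by (\ref{split}). By Baire's theorem there is a non-split $x$ with $V(x,C,R)<\psi(R)R^{d-r}$ for arbitrarily large $R$.

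\end{document}
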